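\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\bg}{\widehat{\mathfrak{g}}}
\newcommand{\wh}{\widehat}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

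\title{Static Vacuum Spacetimes with $\Lambda<0$:\\ Stability under the Ricci-Harmonic Flow\\ without Decay Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ricci-harmonic flow near an asymptotically hyperbolic static metric, for perturbations that are small in $L^\infty$ and need not decay. The static metric is an attractor in this setting if and only if it has the local positive mass property and is isolated among static metrics. If the conformal infinity is smooth, the same two conditions characterise Lyapunov stability. The method also applies to Poincar\'e--Einstein metrics. In particular, real hyperbolic space of dimension at least three is $L^\infty$-stable under the Ricci flow, which answers a question of Bamler.
\end{abstract}

\tableofcontents

\section{Introduction}

Coupling the Ricci flow to a heat equation for a scalar field, as proposed by List \cite{List}, gives a system whose self-similar solutions include the static vacuum spacetimes. For a negative cosmological constant, this \textbf{Ricci-harmonic flow} on a manifold $M^n$ takes the form
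\begin{equation}\label{RH}
\partial_t g=-2(\Ric_g+ng-d\varphi\otimes d\varphi),\qquad \partial_t\varphi=-(\Delta\varphi-n),
\end{equation}
where $\Delta=\nabla^*\nabla$. A \textbf{static triple} $(M,\wh g,V)$ is a solution of
\[
\nabla^2V=(\Ric_{\wh g}+n\wh g)V,\qquad \Delta V=-nV,\qquad V>0.
\]
We write $\wh\varphi=-\ln V$ and call $(\wh g,\wh\varphi)$ a \textbf{static pair}. Any pair $(g,\varphi)$ is encoded by its \textbf{auxiliary metric} $\mfg=e^{-2\varphi}d\tau^2+g$ on $\MM=\mathbb S^1\times M$, and it is static precisely when $\Ric_\mfg=-n\mfg$. We consider asymptotically hyperbolic (AH) triples, whose auxiliary metric $\bg$ is Poincar\'e--Einstein (PE).

We always write the flow in the DeTurck gauge determined by $\bg$. For $h=\mfg-\bg$ it reads
\begin{equation}\label{DT}
\partial_th=\F(h):=-2(\Ric_\mfg+n\mfg)+\Lie_W\mfg,\qquad W^c=\mfg^{ab}\big(\Gamma(\mfg)-\Gamma(\bg)\big)^c_{ab}.
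\end{equation}
For auxiliary metrics, this is \eqref{RH} up to the diffeomorphisms generated by $W-\nabla\varphi$, and $|h|$ is comparable to $|g-\wh g|+|\varphi-\wh\varphi|$. Initial perturbations $h_0$ are only assumed to be continuous.

Jouttij\"arvi, Kr\"oncke and Yudowitz \cite{JKY} recently linked the stability of static triples to the mass $m_{\wh g,V}$ of Chru\'sciel--Herzlich \cite{CH}. Fix $\ell>\frac n2+2$. In their terminology, a triple has the \textbf{local positive mass property} if $m_{\wh g,V}(g)\ge0$ for all suitably decaying metrics $g$ that are $H^\ell$-close to $\wh g$ and satisfy $\scal_g\ge-n(n-1)$. They prove that this property is equivalent to stability, modulo diffeomorphisms, under perturbations that are small in $H^\ell(\MM)$. If $\dd$ is the distance from a fixed point, such perturbations decay like $e^{-n\dd/2}$ on average.

As far as we know, decay is also assumed in all earlier stability theorems for PE metrics. See \cite{LY,SSS} for hyperbolic space, \cite{Bah,QSW,HJS} for linearly stable PE metrics, and \cite{KY} for $L^2\cap L^\infty$-perturbations of general ones. The weakest assumption is due to Bamler \cite{Bam15}, who allows perturbations of hyperbolic space that lie in some $L^p$ or are bounded by $\eps/(1+\dd)$. He removed the decay assumption for hyperbolic manifolds of finite volume \cite{Bam14}, and asked whether every $L^\infty$-small perturbation of hyperbolic space has a global flow \cite[Question 1.5]{Bam15}.

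The aim of this article is to dispense with decay altogether.

\begin{definition}
A static triple is
\begin{itemize}
\item \textbf{$L^\infty$-stable} if for every $\eta>0$ there is $\eps>0$ such that, whenever $\|h_0\|_\infty\le\eps$, the flow \eqref{DT} exists for all time and satisfies $\|h(t)\|_\infty\le\eta$;
\item an \textbf{$L^\infty$-attractor} if it is $L^\infty$-stable and $\|h(t)\|_\infty\to0$ for every sufficiently $L^\infty$-small $h_0$ that tends to zero at infinity, however slowly;
\item \textbf{isolated} if $(\wh g,\wh\varphi)$ has an $H^\ell$-neighbourhood containing no other static pair that satisfies the gauge condition $W=0$.
\end{itemize}
\end{definition}

Isolation plays the role of the rigidity statement in a positive mass theorem. Our main result is the following.

\begin{theorem}[Stability without decay]\label{thmA}
For an AH static triple of dimension $n\ge3$, the following are equivalent:
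\begin{itemize}
\item[(i)] it has the local positive mass property and is isolated;
\item[(ii)] it is an $L^\infty$-attractor.
\end{itemize}
If the conformal infinity of $\bg$ is smooth, they are also equivalent to each of the following:
\begin{itemize}
\item[(iii)] it is $L^\infty$-stable;
\item[(iv)] it is $L^\infty$-stable with respect to compactly supported perturbations.
\end{itemize}
\end{theorem}

Thus, for smooth conformal infinity, a triple that is not isolated can only be stable under a quantitative decay assumption. A very weak one suffices. The next theorem has the same hypothesis on the background as \cite[Theorem 1.9]{JKY}.

\begin{theorem}[Stability under slow decay]\label{thmB}
Let $q>1$ and $2\le p<\infty$. An AH static triple of dimension $n\ge3$ has the local positive mass property if and only if for every $\eta>0$ there is $\eps>0$ with the following property. Whenever
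\begin{equation}\label{slow}
|h_0|\le\eps\big((1+\dd)^{-q}+\psi\big)\quad\text{for some } 0\le\psi\le1 \text{ with } \|\psi\|_{L^p}\le1,
\end{equation}
the flow \eqref{DT} exists for all time, satisfies $\|h(t)\|_\infty\le\eta$, and converges to a static pair at a polynomial rate in every $C^m$-norm.
\end{theorem}

The linearisation of $-\F$ at $0$ is the \textbf{Einstein operator} $L=\nabla^*\nabla-2\mathring R$ of $\bg$. We call a triple \textbf{strictly stable} if $L\ge c>0$ in the $L^2$-sense on variations of auxiliary metrics. In this case there are quantitative estimates.

\begin{theorem}\label{thmC}
For a strictly stable AH static triple there are $\eps,C,C_m>0$ such that all solutions of \eqref{DT} with $\|h_0\|_\infty\le\eps$ exist for all time and satisfy
\begin{align*}
\|h^1(t)-h^2(t)\|_\infty&\le C\|h^1_0-h^2_0\|_\infty&&(t\ge0),\\
\|\partial_th\|_{C^m}+\|\Ric_{\mfg}+n\mfg\|_{C^m}&\le C_m\|h_0\|_\infty\,t^{-1/2}&&(t\ge1).
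\end{align*}
In particular, every subsequential local limit as $t\to\infty$ is a static pair.
\end{theorem}

\begin{example}
Anti-de Sitter space is strictly stable, because its auxiliary metric is hyperbolic and hence $L\ge n-1$ \textnormal{\cite[Section 2.3]{Bam14}}. Strict stability persists under uniformly $C^2$-small changes of the auxiliary metric. It therefore holds for those solutions of Anderson--Chru\'sciel--Delay \textnormal{\cite{ACD}} that are close to anti-de Sitter space.
\end{example}

\begin{remark}\label{remPE}
We prove the three theorems at the same time for PE manifolds of dimension $n+1\ge3$ and arbitrary perturbations of the metric. There the local positive mass property is that of \textnormal{\cite{KY}}, and for the second part of Theorem \ref{thmA} we also assume $\pi_1(\overline\MM,\partial\MM)=0$.
\end{remark}

\begin{corollary}\label{corD}
For $n\ge2$ there are $\eps(n),C(n)>0$ with the following property. If $\bg$ is any complete hyperbolic metric of dimension $n+1$ and $\|h_0\|_\infty\le\eps$, then \eqref{DT} has a global solution, and
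\[
\|h(t)\|_\infty\le C\|h_0\|_\infty,\qquad \|\Ric_{\mfg(t)}+n\mfg(t)\|_\infty\le C\|h_0\|_\infty\,t^{-1/2}\quad(t\ge1).
\]
On $\HH^{n+1}$, the factor $t^{-1/2}$ cannot be replaced by $o(t^{-1/2})$. On $\HH^3$, the flow converges to $\HH^3$ in the pointed Cheeger--Gromov sense.
\end{corollary}

This settles Bamler's long-time existence question for real hyperbolic space, and gives the Cheeger--Gromov convergence asked for in \cite[Question 1.6]{Bam15}. For general bounded data we do not assert that $\mfg(t)$ itself, or the Cheeger--Gromov diffeomorphisms, converge.

The difficulty is that $L$ has no spectral gap on $L^\infty$, since changes of the conformal infinity are neutral directions. These are the cusp deformations of \cite{Bam14}, where the special structure of the flow along them already plays a central role. We show that, in suitable variables, they are driven only by tangential divergences and by terms that are quadratic in quantities dissipated by the flow. Controlling such terms by a space-time $L^2$-bound is an idea of Koch and Lamm \cite{KL12}, also used in \cite{Bam14}. Here the bound comes from a weighted energy on boxes at the conformal boundary. A blow-up argument then turns averaged estimates into pointwise ones.

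Section \ref{secP} collects preliminary material. The energy estimate is proved in Section \ref{secE}, and Theorem \ref{thmC} and Corollary \ref{corD} in Section \ref{secD}. In Section \ref{secS} we combine these results with the entropy of \cite{JKY} to prove Theorems \ref{thmA} and \ref{thmB}. Appendix \ref{app} contains two lemmas needed only for the second part of Theorem \ref{thmA}.

\section{Preliminaries}\label{secP}

In this section we fix our conventions and record the spectral and short-time results that we use.

\subsection{Conventions}

Throughout, $(\MM^{n+1},\bg)$ is a connected PE manifold of class $C^{\ell,\alpha}$. That is, $\bg$ is smooth, $\Ric_{\bg}=-n\bg$, and for a boundary defining function $\rho$ the metric $\rho^2\bg$ has a $C^{\ell,\alpha}$ extension to a compact manifold $\overline\MM$, with $|d\rho|=1$ on $\partial\MM$. Such a metric has bounded geometry of all orders. We treat two cases together.
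\begin{itemize}
\item In the \textbf{static case}, $\MM=\mathbb S^1\times M$, $n\ge3$ and $\ell>\frac n2+2$. A tensor is \textbf{admissible} if it is invariant under the rotations and reflections of $\mathbb S^1$. The admissible metrics are exactly the auxiliary metrics.
\item In the \textbf{Einstein case}, $n\ge2$, $\ell>\frac{n+1}2+2$, and every tensor is admissible.
\end{itemize}
Let $\mathcal H^m$ be the space of admissible symmetric $2$-tensors of class $H^m$. In both cases $\ell\ge4$ and $\mathcal H^\ell\subset C^2$. Norms refer to $\bg$, and $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$-norm and product. The constants $c,C>0$ may change from line to line.

\subsection{The Einstein Operator}

\begin{lemma}\label{spec}
\begin{itemize}
\item[(a)] For each $0<\sigma<\frac n2$ there is an admissible function $0\le\chi_\sigma\in C_c^\infty(\MM)$ such that $L+\chi_\sigma\ge\sigma^2$ on all symmetric $2$-tensors.
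\item[(b)] On $\HH^{n+1}$ we have $L\ge\frac{n^2}4$.
\item[(c)] The spectral subspace of $L$ for $(-\infty,0]$ is finite-dimensional, and its elements are trace-free and divergence-free.
\end{itemize}
\end{lemma}

\begin{proof}
The essential spectrum of $L$ is $[\frac{n^2}4,\infty)$, see \cite[Proposition D]{Lee} and \cite{Del}. Hence, for $\sigma<\sigma'<\frac n2$, we have $L\ge\sigma'^2$ on tensors supported outside a large compact set. Part (a) follows by localising with a slowly varying partition of unity. Part (b) follows by translating a compactly supported tensor to infinity. For (c), recall that on an Einstein manifold $\tr\circ L=(\Delta+2n)\circ\tr$ and $\delta\circ L=(\nabla^*\nabla+n)\circ\delta$.
\end{proof}

From now on, $\chi\ge0$ denotes an admissible function in $C^\infty_c(\MM)$, possibly zero. We say that $L+\chi$ is \textbf{coercive} if $L+\chi\ge c>0$ on admissible tensors.

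\begin{lemma}\label{liouville}
Let $L+\chi$ be coercive, and let $v$ be a bounded admissible solution of $\partial_tv+(L+\chi)v=0$ on $\MM\times(-\infty,0]$. If $\sup_t\|e^{-\sigma\dd}v(t)\|<\infty$ for some $0<\sigma<\frac n2$, then $v=0$.
\end{lemma}

\begin{proof}
Let $\phi=e^{-\sigma(\dd-R)_+}$ and $\sigma<\sigma'<\frac n2$. Integrating by parts, which is justified by cutting off at infinity, we obtain
\[
\frac12\frac d{dt}\|\phi v\|^2=-\big((L+\chi)(\phi v),\phi v\big)+\big\||d\phi|v\big\|^2\le-(\sigma'^2-\sigma^2)\|\phi v\|^2+\int\chi_{\sigma'}|v|^2.
\]
As $\|\phi v\|$ is bounded on $(-\infty,0]$, it follows that $\|\phi v\|\le C\sup|v|$ independently of $R$. So $\|v(t)\|$ is bounded. Coercivity gives $\frac d{dt}\|v\|^2\le-c\|v\|^2$, and hence $v=0$.
\end{proof}

\subsection{Short-Time Estimates}

Besides \eqref{DT}, we use the \textbf{damped flow}
\begin{equation}\label{damped}
\partial_th=\F(h)-\chi h.
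\end{equation}
Recall that $\F(h)=\mfg^{ab}\nabla_a\nabla_bh+\mfg^{-1}*\mfg^{-1}*\nabla h*\nabla h$ plus terms of order zero involving the curvature of $\bg$. The following local theory is standard. See \cite{KL12} and \cite[Sections 2--4 and 5.3]{KL15} for the contraction argument, and \cite[Section 2 and Lemma 6.2]{Bam15} for the estimates. The term $\chi h$ does not affect the proofs.

\begin{lemma}\label{short}
If $\|h_0\|_\infty$ is sufficiently small, then \eqref{damped} has a solution on $[0,2]$ with
\[
\|\nabla^mh(t)\|_\infty\le C_mt^{-m/2}\|h_0\|_\infty,
\]
and it is unique in this class. Two such solutions satisfy $\|h^1(t)-h^2(t)\|_\infty\le C\|h^1_0-h^2_0\|_\infty$. Moreover, $\|h(1)\|_{H^m}\le C_m\|h_0\|$. If $h_0$ is small in $C^2$, its $C^m$- and $H^m$-norms grow at most by a factor $C_m$ on $[0,2]$.
\end{lemma}

By uniqueness, the flow preserves admissibility. We call a solution \textbf{$\eta$-regular} on a time interval if $\|h(t)\|_{C^4}\le\eta$ there. Here $\eta$ is always assumed small. If $v$ is the difference of two $\eta$-regular solutions, or the time derivative of one, then
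\begin{equation}\label{lin}
\partial_tv+(L+\chi)v=A_2^{ab}\nabla_a\nabla_bv+A_1*\nabla v+A_0*v,\qquad\|A_i\|_{C^2}\le C\eta.
\end{equation}
Linear parabolic theory gives
\begin{equation}\label{linest}
\begin{gathered}
\|v(t+s)\|_\infty\le Ce^{Cs}\|v(t)\|_\infty,\\
\|v(t+1)\|_{C^3}\le C\|v(t)\|_\infty,\qquad\|v(t+1)\|_\infty\le C\|v(t)\|.
\end{gathered}
\end{equation}

\section{An Energy Estimate at Conformal Infinity}\label{secE}

We first study the flow on hyperbolic space in horospherical coordinates, and then transfer the outcome to boxes at the boundary of $\MM$. No stability assumption is made in this section.

\subsection{The Structure of the Equation}

Write $\HH^{n+1}=\R\times\R^n$ with metric $dr^2+e^{2r}|dx|^2$ and orthonormal frame $D_0=\partial_r$, $D_i=e^{-r}\partial_{x^i}$. Indices $a,b$ run from $0$ to $n$, and $i,j$ from $1$ to $n$. In this frame, symmetric $2$-tensors are functions with values in $S^2\R^{n+1}=E_0\oplus E_1$. Here $E_0$ consists of the trace-free matrices $z$ with $z_{0a}=0$, and $E_1=E_0^\perp$. Let $\Pi_0,\Pi_1$ be the orthogonal projections.

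We have $\nabla_{D_0}=D_0$ and $\nabla_{D_i}=D_i+\omega_i$, where $\omega_i$ is the infinitesimal rotation of the $(0,i)$-plane. It is skew-symmetric and maps $E_0$ into $E_1$. The Einstein operator of $\HH^{n+1}$ is therefore
\begin{equation}\label{L0}
L_0=-D_0^2-nD_0-D_iD_i-2\omega_iD_i+A,\qquad Az=-\omega_i\omega_iz-2z+2(\tr z)I.
\end{equation}
The symmetric map $A$ vanishes on $E_0$, equals $n+1$ on the components $z_{0i}$, and equals $2n$ on the rest of $E_1$.

For small $h$, put $U=(\delta_{ij}+h_{ij})$. We replace $h$ by the variable $z=\gamma+w\in E_0\oplus E_1$, where
\begin{equation}\label{zdef}
\gamma=\ln U-\tfrac1n(\tr\ln U)I,\qquad w_{0a}=h_{0a},\qquad w_{ij}=\big(1-\tfrac1n\tr U^{-1}\big)\delta_{ij}.
\end{equation}
Thus $z=h+O(|h|^2)$, and $\gamma$ records the conformal class induced on the horospheres. The remainder of the $2$-jet of $z$ is
\[
J=J[z]=(\Pi_1z,\,D_az,\,D_0^2z,\,D_iD_az).
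\]
We also write $J'=(\Pi_1z,D_az)$, so that $D_iJ'$ is part of $J$. The flow \eqref{DT} takes the form $\partial_tz=\mathcal G(\gamma,J)$, where $\mathcal G$ is smooth and has linearisation $-L_0z$ at the origin.

\begin{lemma}\label{structure}
We have $\mathcal G(\gamma,0)=0$. There are linear maps $B^i(\gamma)$, depending smoothly on $\gamma$, such that
\[
\Pi_0\mathcal G(\gamma,J)=D_0^2\gamma+nD_0\gamma+B^i(\gamma)D_iJ'+O(|J|^2).
\]
\end{lemma}

\begin{proof}
The jet $(\gamma,0)$ is that of $dr^2+e^{2r}U_{ij}dx^idx^j$ with $U$ constant and $\tr U^{-1}=n$. This metric is hyperbolic, and $W=(\tr U^{-1}-n)\partial_r=0$. This proves the first claim.

It remains to find the part of $\Pi_0\mathcal G$ that is linear in $J$. The isometry $x\mapsto-x$ sends a jet whose only nonzero entries are $(\gamma,D_i\gamma)$ to $(\gamma,-D_i\gamma)$, and it leaves $\Pi_0\mathcal G$ unchanged. Hence $D_i\gamma$ does not occur linearly.

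The coefficients of $w$, $D_0z$ and $D_0^2z$ can be read off from metrics independent of $x$. Write such a metric as
\[
\mathsf N^2dr^2+G_{ij}(dx^i+X^idr)(dx^j+X^jdr),\qquad G=e^{2r}U,
\]
and let a prime denote $\mathsf N^{-1}\partial_r$. The shift $X$ can be removed by a change of coordinates that fixes $r$ and the fields $\partial_{x^i}$. So the tangential components of $-2\Ric$ are $G''-G'G^{-1}G'+\frac12\tr(G^{-1}G')G'$. Those of $\Lie_W\mfg$ are $W^r\partial_rG$. Therefore
\[
G^{-1}\partial_tG=(G^{-1}G')'+\big(\tfrac12\tr(G^{-1}G')+\mathsf NW^r\big)G^{-1}G'-2nI.
\]
Since $G$ is a scalar multiple of $e^\gamma$, the trace-free part of $G^{-1}\partial G$ is $T_\gamma\partial\gamma$ for any derivative $\partial$, where $T_\gamma=e^{-\gamma}\,d\exp_\gamma$ is injective. The quantities $\mathsf N-1$, $\partial_r\mathsf N$, $W^r$ and $\frac12\tr(G^{-1}G')-n$ vanish when $J=0$, so they are $O(|J|)$. Taking trace-free parts gives
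\[
T_\gamma\partial_t\gamma=T_\gamma(D_0^2\gamma+nD_0\gamma)+O(|J|^2).\qedhere
\]
\end{proof}

\subsection{The Linear Estimate}

For $T\in\R$ and $R\ge1$, the \textbf{weight} $k(r,t)$, $t\le T$, is the bounded solution of
\[
k_t+k_{rr}-nk_r=0,\qquad k(r,T)=1/\cosh\big(\tfrac{r-R}4\big).
\]
It is the convolution of $k(\cdot,T)$ with a Gaussian of mean $n(T-t)$ and variance $2(T-t)$. Hence
\begin{equation}\label{kprop}
|k_r|\le\frac k4,\quad|k_{rr}|\le\frac k{16},\quad\int_\R k\,dr=4\pi,\quad\int_0^\infty ke^{-r}dr\le Ce^{-(R+T-t)/4}.
\end{equation}
The last bound uses $k(r,T)\le2e^{(r-R)/4}$ and $n\ge2$. Let $\|\cdot\|_k$ and $(\cdot,\cdot)_k$ refer to $L^2(k\,dr\,dx)$, and let $\Omega=\{r>0,\ |x|<2\}$.

In low dimensions, the term $2\omega_iD_i$ in \eqref{L0} prevents a direct energy estimate for $\|z\|_k^2$. We correct this with a bounded Fourier multiplier, in the spirit of Alinhac's ghost weight \cite{Ali}.

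\begin{proposition}\label{linear}
There are constants $\kappa,\Lambda,c_0,c,C>0$, depending only on $n$, with the following property. Put $\sM=1+\Lambda(1-\kappa^{-2}D_iD_i)^{-1}$. Suppose $\partial_tZ+L_0Z=N$, where $Z$ is supported in $\Omega$, and the $D$-derivatives of $Z$ up to order three and of $\partial_tZ$ up to order one are bounded. Then $\mathcal E=\frac12(Z,\sM Z)_k+c_0\|DZ\|_k^2$ satisfies
\[
\frac d{dt}\mathcal E+c\|J[Z]\|_k^2\le(\sM Z,N)_k+C\|N\|_k^2.
\]
\end{proposition}

\begin{proof}
Take the Fourier transform in $x$, fix a frequency $\xi\ne0$, and put $s=e^{-r}|\xi|$. Then $L_0$ becomes $-\partial_r^2-n\partial_r+\mathcal V$, with the Hermitian potential $\mathcal V=s^2-2\sqrt{-1}\,e^{-r}\xi_i\omega_i+A$. Since $\Pi_0\omega_i\Pi_0=0$,
\[
\langle\mathcal Vz,z\rangle\ge s^2|z|^2+|\Pi_1z|^2-Cs|z||\Pi_1z|.
\]
Consequently, there is $C_1\geq 1$ such that
\begin{equation}\label{Vlower}
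\langle\mathcal Vz,z\rangle\ge\tfrac12\big(s^2|z|^2+|\Pi_1z|^2\big)-C_1s^2\mathbf 1_{\{s\le C_1\}}|z|^2.
\end{equation}
Conjugating Lemma \ref{spec}(b) by $e^{nr/2}$ and using Plancherel's theorem, we also get
\begin{equation}\label{Vpos}
-\partial_r^2+\mathcal V\ge0\quad\text{on }L^2(dr).
\end{equation}
Choose $s_0>0$ with $2C_1s_0^2\le\frac18$, and set
\[
\kappa=e^{-10}s_0,\qquad m=(1+s^2/\kappa^2)^{-1/2},\qquad\nu=\partial_r\ln m=\frac{s^2}{\kappa^2+s^2}.
\]

\emph{Step 1.} We claim that, for bounded $f$ with bounded derivative and support in $\{r\ge0\}$,
\begin{equation}\label{Qlower}
\mathcal Q(f):=\int k\big(|f_r|^2+\langle\mathcal Vf,f\rangle\big)dr\ge-\frac14\int k\nu|f|^2dr.
\end{equation}
Let $\vartheta(r)$ equal $0$ where $s\le\kappa$, equal $\frac\pi2$ where $s\ge s_0$, and be affine in between. As $\nu\ge\frac12$ for $s\ge\kappa$, we have $\vartheta_r^2\le\nu/8$. For $f_1=f\cos\vartheta$ and $f_2=f\sin\vartheta$,
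\[
\mathcal Q(f)=\mathcal Q(f_1)+\mathcal Q(f_2)-\int k\vartheta_r^2|f|^2.
\]
On the support of $f_1$ we have $\mathcal V\ge-C_1s^2\ge-2C_1s_0^2\nu\ge-\nu/8$. For $f_2$, we apply \eqref{Vpos} to $\sqrt kf_2$ and use \eqref{kprop}:
\[
\mathcal Q(f_2)\ge\int\sqrt k\,(\sqrt k)_{rr}|f_2|^2\ge-\frac1{16}\int k|f_2|^2\ge-\frac18\int k\nu|f_2|^2.
\]
Adding these bounds proves \eqref{Qlower}.

\emph{Step 2.} Let $\wh Z,\wh N$ be the Fourier transforms, and put $f=m\wh Z$. Using $m\partial_r\wh Z=(\partial_r-\nu)f$ and the equation for $k$, we find
\begin{align*}
\frac12\frac d{dt}\int k|\wh Z|^2&=-\mathcal Q(\wh Z)+\mathrm{Re}\int k\langle\wh Z,\wh N\rangle,\\
\frac12\frac d{dt}\int k|f|^2&=-\mathcal Q(f)+\int k\nu\Big(\nu-n+\frac{k_r}k\Big)|f|^2+\mathrm{Re}\int k\langle m^2\wh Z,\wh N\rangle.
\end{align*}
By \eqref{Qlower} and $n\ge2$, the first two terms on the right of the second line sum to at most $-\frac12\int k\nu m^2|\wh Z|^2$. Choose $\Lambda$ so that $\frac12\Lambda\nu m^2\ge C_1s^2$ for $s\le C_1$. Add $\Lambda$ times the second line to the first, use \eqref{Vlower}, and integrate in $\xi$. Since $\sM$ has symbol $1+\Lambda m^2$, this gives
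\begin{equation}\label{E0}
\frac12\frac d{dt}(Z,\sM Z)_k+\frac12\big(\|DZ\|_k^2+\|\Pi_1Z\|_k^2\big)\le(\sM Z,N)_k.
\end{equation}

\emph{Step 3.} The fields $D_a$ preserve $dr\,dx$, their commutators are $[D_0,D_i]=-D_i$ and $[D_i,D_j]=0$, and $|k_r|+|k_t|\le Ck$. Integration by parts therefore gives $\|D^2Z\|_k\le C\|D_aD_aZ\|_k+C\|DZ\|_k$. We test the equation
\[
\partial_tZ=D_aD_aZ+O(|DZ|+|\Pi_1Z|+|N|)
\]
against $-D_a(kD_aZ)$ and obtain
\[
\frac d{dt}\|DZ\|_k^2+c\|D^2Z\|_k^2\le C\big(\|DZ\|_k^2+\|\Pi_1Z\|_k^2+\|N\|_k^2\big).
\]
Adding a small multiple of this to \eqref{E0} completes the proof.
\end{proof}

\subsection{The Nonlinear Estimate}

Identify a neighbourhood of $\partial\MM$ with $\partial\MM\times[0,\rho_0)$, in such a way that $\partial_\rho$ is $\rho^2\bg$-orthogonal to the boundary. Around each boundary point choose coordinates $x'$ in which the boundary metric is Euclidean at the origin, with bounds independent of the point. For $0<\lambda\le\lambda_0$, set $x=x'/\lambda$ and $r=\ln(\lambda/\rho)$. This identifies $\Omega$ with a subset of $\MM$, which we call a \textbf{box} of size $\lambda$. We take $\lambda_0$ so small that $\chi$ vanishes on all boxes.

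Let $e_0$ be the outward unit normal of the level sets of $\rho$, and obtain $e_1,\dots,e_n$ from $D_1,\dots,D_n$ by the Gram--Schmidt process. Then
\begin{equation}\label{frame}
e_0=D_0+O(e^{-r}),\qquad e_i=\theta_i^j(x)D_j+O(e^{-r}),\qquad|\theta-I|+|\partial_x\theta|\le C\lambda.
\end{equation}
The frame $\rho^{-1}e_a$ extends to $\overline\MM$, and $e_a\rho=-\delta_{0a}\rho+O(\rho^2)$. Hence the connection coefficients and the curvature of $\bg$ in the frame $e_a$ agree with those of the model up to $O(e^{-r})$. All these error bounds also hold for first $D$-derivatives, uniformly over all boxes.

Fix a cut-off function $\zeta=\zeta_1(x)\zeta_2(r)$ with values in $[0,1]$, supported in $\Omega$ and equal to $1$ on $\{r\ge1,\ |x|\le1\}$. Note that $|D\zeta|+|D^2\zeta|\le Ce^{-r}$. Let $\Omega_R=\{R\le r\le R+1,\ |x|\le1\}$.

\begin{proposition}\label{average}
Let $\lambda_0$ and $\eta$ be sufficiently small, and let $h^1,h^2$ be $\eta$-regular solutions of \eqref{damped} on $[T_0,T]$. Let $v=h^1-h^2$ or $v=\partial_th^1$, and put $\Theta=\sup_{[T_0,T]}\|v\|_{C^2}$. Then, in every box and for every $R\ge1$,
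\begin{align}
\int_{T_0}^T\|\zeta\,\partial_th^1\|_k^2\,dt&\le C\eta^2,\label{avA}\\
\int_{\Omega_R}|v(T)|^2\,dr\,dx&\le C\Theta\|\zeta v(T_0)\|_k+C\big(\eta^2+e^{-R/4}\big)\Theta^2.\label{avB}
\end{align}
The constant $C$ does not depend on the box, on $R$, or on $T-T_0$.
\end{proposition}

\begin{proof}
Define $z$ by \eqref{zdef} from the components of a solution in the frame $e_a$. Up to errors of order $e^{-r}$, it satisfies the model equation with $D_i$ replaced by $\theta_i^jD_j$. By Lemma \ref{structure} and \eqref{frame},
\begin{equation}\label{boxeq}
\partial_tz+L_0z=N:=B(x,\gamma)J+Q(x,\gamma,J)+\mathcal R(r,x,\gamma,J),
\end{equation}
where
\begin{itemize}
\item $\Pi_0BJ=B^i(x,\gamma)D_iJ'$, and $|B|+|B^i|\le C(|\gamma|+\lambda)$;
\item $Q$ is smooth in $(\gamma,J)$ and vanishes to second order along $J=0$;
\item $\mathcal R$ vanishes at $(\gamma,J)=0$ and is $Ce^{-r}$-Lipschitz in $(\gamma,J)$.
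\end{itemize}
Put $P^i=B^iJ'$. Then
\[
B^iD_iJ'=D_iP^i-(\partial_\gamma B^i\cdot D_i\gamma)J'-e^{-r}(\partial_{x^i}B^i)J'.
\]
So $\Pi_0N=D_iP^i+Q'$, where $Q'$ is a sum of terms of the same types as $Q$ and $\mathcal R$.

First let $v=h^1-h^2$. Write $\delta$ for the difference of a quantity between the two solutions, and put $J^*=|J[z^1]|+|J[z^2]|$. Then $|\delta z|$ is comparable to $|v|$, and $|\delta z|+|\delta J|\le C\Theta$. The mean value theorem gives
\begin{align}
|\delta N|+|\delta P|&\le C(\eta+\lambda)|\delta J|+C\Theta J^*+C\Theta e^{-r},\label{dN}\\
|\delta Q'|&\le CJ^*|\delta J|+C\Theta(J^*)^2+C\Theta e^{-r}.\label{dQ}
\end{align}

We apply Proposition \ref{linear} to $Z=\zeta\,\delta z$. Up to terms of size $O(\Theta e^{-r})$ supported in $\Omega$, we have $J[Z]=\zeta\,\delta J$ and
\[
\widetilde N:=\partial_tZ+L_0Z=\zeta\,\delta N=\zeta\,\Pi_1\delta N+D_i(\zeta\,\delta P^i)+\zeta\,\delta Q'.
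\]
The operator $\sM$ is bounded on $L^2(k\,dr\,dx)$ and commutes with $\Pi_1$ and $D_i$. As $k$ does not depend on $x$,
\[
\big|\big(\sM Z,\ \zeta\,\Pi_1\delta N+D_i(\zeta\,\delta P^i)\big)_k\big|\le C\|J[Z]\|_k\big(\|\zeta\,\delta N\|_k+\|\zeta\,\delta P\|_k\big).
\]
Next, $(1-\kappa^{-2}D_iD_i)^{-1}$ is convolution in $x$ with a Bessel kernel. This is a probability density with first absolute moment $Ce^{-r}$. Hence $|\sM Z|\le C\Theta(\zeta+e^{-r})$. With $\iota(t)=\int_0^\infty ke^{-r}dr$, estimate \eqref{dQ} yields
\[
|(\sM Z,\zeta\,\delta Q')_k|\le C\Theta\|\zeta J^*\|_k\|\zeta\,\delta J\|_k+C\Theta^2\|\zeta J^*\|_k^2+C\Theta^2\iota.
\]
The neglected terms contribute at most $C\Theta^2\iota$. We use \eqref{dN} to bound $\|\widetilde N\|_k$, $\|\zeta\,\delta N\|_k$ and $\|\zeta\,\delta P\|_k$. If $\eta+\lambda_0$ is small, Young's inequality gives
\begin{equation}\label{master}
\frac d{dt}\mathcal E+c\|\zeta\,\delta J\|_k^2\le C\Theta^2\big(\|\zeta J^*\|_k^2+\iota\big).
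\end{equation}
By \eqref{kprop}, $\int_{T_0}^T\iota\,dt\le Ce^{-R/4}$. Integration by parts shows that
\[
\mathcal E\le C\|Z\|_k\big(\|Z\|_k+\|DZ\|_k+\|D^2Z\|_k\big)\le C\Theta\|\zeta v\|_k\le C\Theta^2.
\]

Apply \eqref{master} to the pair $(h^j,0)$. Then $J^*=|\delta J|$ and $\Theta\le\eta$, so the first term on the right can be absorbed. We obtain
\begin{equation}\label{carleson}
\int_{T_0}^T\|\zeta J[z^j]\|_k^2\,dt\le C\eta^2,\qquad j=1,2.
\end{equation}
This implies \eqref{avA}, because $|\partial_tz|\le C|J|+C\eta e^{-r}$ by \eqref{boxeq}. Now integrate \eqref{master} for the pair $(h^1,h^2)$ and insert \eqref{carleson}. Since $k(\cdot,T)\ge c$ on $\Omega_R$, this proves \eqref{avB} for $v=h^1-h^2$.

Finally, \eqref{avB} is homogeneous in $v$. Applying it to $h^1(t)$ and $h^1(t-s)$, dividing by $s^2$, and letting $s\to0$ proves it for $v=\partial_th^1$.
\end{proof}

\section{The Damped Flow and the Strictly Stable Case}\label{secD}

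Throughout this section, $L+\chi$ is coercive and all solutions of \eqref{damped} are admissible. We first convert \eqref{avB} into a pointwise statement, and then deduce global estimates.

\subsection{A Blow-Up Argument}

\begin{lemma}\label{blowup}
Let $\eta_j,\delta_j\to0$. Let $v_j$ be a constant multiple of the difference of two $\eta_j$-regular solutions, or of the time derivative of one. Suppose that $\|v_j\|_{C^3}\le C$ on $[t_j',t_j]$, where $t_j-t_j'\to\infty$. Suppose also that for every box, every $R\ge1$ and every $T\in[\frac12(t_j'+t_j),t_j]$, there is $T_0\in[t_j',T]$ with $\|\zeta v_j(T_0)\|_k\le\delta_j$. Then $\|v_j(t_j)\|_\infty\to0$.
\end{lemma}

\begin{proof}
Otherwise $|v_j(p_j,t_j)|\ge c$ along a subsequence, for some points $p_j$. Put $2\sigma=n-\frac18$.

Assume first that a subsequence of $p_j$ stays bounded. By \eqref{lin}, the tensors $v_j(t_j+\cdot)$ subconverge locally to a nonzero bounded admissible solution $v$ of $\partial_tv+(L+\chi)v=0$ on $\MM\times(-\infty,0]$. By \eqref{avB},
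\begin{equation}\label{limitav}
\int_{\Omega_R}|v(t)|^2\,dr\,dx\le Ce^{-R/4}
\end{equation}
in every box, for all $t\le0$ and $R\ge1$. Finitely many boxes of size $\lambda_0$ cover a neighbourhood of infinity by their parts $\{|x|\le1\}$. On these, $dV\le Ce^{nr}dr\,dx$ and $\dd\ge r-C$. So $\|e^{-\sigma\dd}v(t)\|$ is bounded, contradicting Lemma \ref{liouville}.

Now assume $\rho_j=\rho(p_j)\to0$. Centre the boundary coordinates at the projection of $p_j$, and dilate $(x',\rho)$ by $\rho_j^{-1}$. The metrics converge to the upper half-space model of $\HH^{n+1}$, with $p_j$ at $(0,1)$. We obtain a nonzero bounded solution $v$ of $\partial_tv+L_0v=0$ on $\HH^{n+1}\times(-\infty,0]$.

For each integer $i\ge0$, the boxes of size $2^i\rho_j$ are available when $j$ is large. Thus \eqref{limitav} shows that $|v(t)|^2$ has mean value at most $Ce^{-R/4}$ on
\[
\{|x'|\le2^i,\ 2^ie^{-R-1}\le\rho\le2^ie^{-R}\}.
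\]
This also holds for $R=0$, since $v$ is bounded. The displayed set has volume at most $Ce^{nR}$. For $i\ge1$, keep only its part where $\max(|x'|,\rho)\ge2^{i-1}$. The resulting sets, for integers $i,R\ge0$, cover the half-space. On each of them $e^{\dd}\ge c\,2^ie^R$, because $2\cosh\dd=(1+|x'|^2+\rho^2)/\rho$. Hence
\[
\|e^{-\sigma\dd}v(t)\|^2\le C\sum_{i,R\ge0}2^{-2\sigma i}e^{-R/8}<\infty.
\]
By Lemma \ref{spec}(b), $L_0$ is coercive on all tensors. So Lemma \ref{liouville} again gives a contradiction.
\end{proof}

\begin{proposition}\label{global}
There are $\eps,c,C>0$ such that all solutions of \eqref{damped} with $\|h_0\|_\infty\le\eps$ exist for all time and satisfy
\begin{itemize}
\item[(a)] $\|h^1(t)-h^2(t)\|_\infty\le C\|h^1_0-h^2_0\|_\infty$ for $t\ge0$;
\item[(b)] $\|\partial_th(t)\|_\infty\le C\|h_0\|_\infty t^{-1/2}$ for $t\ge1$;
\item[(c)] $\|h(t)\|_\infty\le Ce^{-ct}\|h_0\|$ for $t\ge2$, if $h_0\in L^2$.
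\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that there are $\eta_1,C>0$ such that the difference $v$ of two $\eta_1$-regular solutions on any compact interval $[0,T]$ satisfies $\sup_{[0,T]}\|v\|_\infty\le C\|v(0)\|_\infty$.

If not, there are $\eta_j\to0$ and normalised differences $v_j$ with $\sup_t\|v_j\|_\infty=1$ and $\|v_j(0)\|_\infty\to0$. Choose $t_j$ with $\|v_j(t_j)\|_\infty\ge\frac12$. By \eqref{linest}, we have $t_j\to\infty$, $\|v_j(1)\|_\infty\to0$, and $\|v_j\|_{C^3}\le C$ on $[1,t_j]$. This contradicts Lemma \ref{blowup} with $t_j'=T_0=1$.

\emph{Step 2.} By Lemma \ref{short}, a solution with $\|h_0\|_\infty\le\eps$ is $C\eps$-regular on $[1,2]$. As long as it remains $\eta_1$-regular, Step 1 with $h^2=0$ gives $\|h(t)\|_\infty\le C\|h_0\|_\infty$. Restarting Lemma \ref{short} shows that it continues for another unit of time as a $C'\|h_0\|_\infty$-regular solution. If $C'\eps<\eta_1$, it is therefore global and $C'\|h_0\|_\infty$-regular on $[1,\infty)$. Step 1 and Lemma \ref{short} now give (a).

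\emph{Step 3.} For (b), it suffices to show that an $\eta$-regular solution on $[0,T]$ satisfies $K:=\sup_{[0,T]}\sqrt t\,\|\partial_th\|_\infty\le C\eta$ when $\eta$ is small.

Otherwise there are $\eta_j$-regular solutions $h_j$ with $\eta_j\to0$ and $K_j/\eta_j\to\infty$. Choose $t_j$ with $\sqrt{t_j}\|\partial_th_j(t_j)\|_\infty\ge K_j/2$. As $\|\partial_th_j\|_\infty\le C\eta_j$, we have $t_j\to\infty$. The tensors $v_j=\sqrt{t_j}K_j^{-1}\partial_th_j$ are bounded by $2$ on $[t_j/4,t_j]$. Hence they are bounded in $C^3$ on $[t_j/3,t_j]$. Given a box, $R\ge1$ and $T\in[2t_j/3,t_j]$, estimate \eqref{avA} provides $T_0\in[t_j/3,2t_j/3]$ with
\[
\|\zeta v_j(T_0)\|_k\le C\eta_j/K_j.
\]
The right-hand side tends to zero, which contradicts Lemma \ref{blowup} with $t_j'=t_j/3$.

\emph{Step 4.} Coercivity implies $((L+\chi)h,h)\ge c\|h\|_{H^1}^2$. Testing \eqref{lin} with $v=h$ and integrating by parts once, we get $\frac d{dt}\|h\|^2\le-c\|h\|^2$ for $t\ge1$. Together with Lemma \ref{short} and \eqref{linest}, this proves (c).
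\end{proof}

\subsection{Proofs of Theorem \ref{thmC} and Corollary \ref{corD}}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Proposition \ref{global} with $\chi=0$. All derivatives of $h$ are bounded for $t\ge1$, so interior estimates for \eqref{lin} upgrade (b) to every $C^m$-norm. Applying the Bianchi operator of $\mfg$ to \eqref{DT} gives
\[
\big(\delta_\mfg+\tfrac12d\tr_\mfg\big)\partial_th=\nabla_\mfg^*\nabla_\mfg W-\Ric_\mfg(W).
\]
The field $W$ is bounded and $\Ric_\mfg\le-\mfg$. So the maximum principle and elliptic estimates yield $\|W\|_{C^{m+1}}\le C_m\|\partial_th\|_{C^{m+1}}$. The bound on $\Ric_\mfg+n\mfg$ now follows from \eqref{DT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
By Lemma \ref{spec}(b), Theorem \ref{thmC} applies to $\HH^{n+1}$ in the Einstein case. Lift $h_0$ to $\HH^{n+1}$. By uniqueness, the solution is invariant under deck transformations and descends.

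On $\HH^3$, the metrics $\mfg(t)$ are uniformly equivalent to $\bg$ and have bounded derivatives. Every pointed subsequential limit is thus a complete Einstein metric on $\R^3$, and so it is isometric to $\HH^3$.

For sharpness, differentiate the flow at $h_0=0$ in the direction $\tanh(r)\gamma_*$, where $0\neq\gamma_*\in E_0$. By \eqref{L0}, the derivative is $u(r,t)\gamma_*$ with $u_t=u_{rr}+nu_r$. This tensor is trace-free and divergence-free. Hence the corresponding derivative of $-2(\Ric_\mfg+n\mfg)$ is $u_t\gamma_*$. Finally, the heat kernel formula shows that $\sqrt t\,\sup_r|u_t|\to n/\sqrt\pi$.
\end{proof}

\section{The Stability and Instability Results}\label{secS}

We now allow $L$ to be degenerate or indefinite. Using Lemma \ref{spec}(a), fix $\chi$ with $L+\chi\ge\frac12$ on all tensors. We shall split a solution of \eqref{DT} into a solution of the damped flow, which carries the behaviour at infinity, and a remainder in $\mathcal H^\ell$, for which the entropy is defined.

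\subsection{The Entropy}

We use the following results. In the static case they are \cite[Theorems 1.8 and 1.12, Sections 3 and 4]{JKY}, and in the Einstein case they are proved in \cite[Sections 3--5]{KY}. We have multiplied the entropy by a positive constant.

\begin{theorem}[\cite{JKY,KY}]\label{entropy}
On a ball $\mathcal U$ around $0$ in $\mathcal H^\ell$ there are a bounded analytic function $\mu$ and an analytic map $y\mapsto u\in H^\ell(\MM)$ with admissible values, both vanishing at $0$, with the following properties. Put $\mfg=\bg+y$ and $S=S(y)=\Ric_\mfg+n\mfg+\nabla_\mfg^2u$.
\begin{itemize}
\item[(a)] $D\mu(y)v=-\int\langle S,v\rangle_\mfg e^{-u}dV_\mfg$, and $\delta_\mfg(e^{-u}S)=0$.
\item[(b)] If $S=0$, then $u=0$.
\item[(c)] There is $\vartheta\in(0,\frac12]$ such that $|\mu|^{1-\vartheta}\le C\|S\|$.
\item[(d)] The local positive mass property holds if and only if $\mu\le0$ near $0$.
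\end{itemize}
\end{theorem}

We shrink $\mathcal U$ whenever necessary, and abbreviate $Z=\F(y)$.

\begin{lemma}\label{ZS}
For $y\in\mathcal U$ and every $\bg$-divergence-free $\psi\in L^2$,
\[
\|S\|\le C\|Z\|,\qquad|(Z+2S,\psi)|\le C\|y\|_{H^\ell}\|Z\|\|\psi\|.
\]
If $Z=0$, then $\Ric_\mfg=-n\mfg$, $W=0$ and $\mu(y)=0$.
\end{lemma}

\begin{proof}
We have $Z=-2S+\Lie_X\mfg$ with $X=W+\nabla_\mfg u$. By Theorem \ref{entropy}(a), the two summands are orthogonal in $L^2(e^{-u}dV_\mfg)$. As $\Ric_\mfg\le-\mfg$, Bochner's formula gives $\|X\|_{H^1}\le C\|\Lie_X\mfg\|$. Hence $\|S\|+\|X\|_{H^1}\le C\|Z\|$. The second inequality follows because $(\Lie_X\mfg,\psi)=(\Lie_Xy,\psi)$. The last assertion follows from Theorem \ref{entropy}(b) and (c).
\end{proof}

In particular, $\bg$ is isolated exactly when $0$ is an isolated zero of $\F$ in $\mathcal H^\ell$.

Let $h$ and $b$ be admissible solutions of \eqref{DT} and \eqref{damped}, respectively, on $[T_0,T]$. Put $y=h-b$ and $\beta(t)=\|b(t)\|_{C^4}$. We call $h=b+y$ an \textbf{$\eta$-splitting} if, for every $m$,
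\[
\sup_t\big(\|h(t)\|_{C^m}+\|b(t)\|_{C^m}\big)+\|y(T_0)\|_{H^m}\le C_m\eta,
\]
with constants $C_m$ independent of $\eta$.

\begin{lemma}\label{split}
For an $\eta$-splitting with $\eta$ sufficiently small, $y(t)$ lies in $\mathcal U$ and
\begin{align}
\|y(t)\|^2&\le e^{-c(t-T_0)}\|y(T_0)\|^2+C\int_{T_0}^te^{-c(t-s)}\|\chi h\|^2ds,\label{y0}\\
\|y(t)\|_{H^m}&\le C_m\Big(\|y(T_0)\|_{H^m}+\sup_{[T_0,t]}\big(\|y\|+\|b\|_{C^m}\big)\Big)\le C_m'\eta.\label{ym}
\end{align}
Moreover, $\partial_ty=Z+f$ with $\|f\|_{H^2}\le C\beta$ and $\|f-\chi b\|\le C\beta\|y\|_{H^2}$, and
\begin{align}
\frac d{dt}\mu(y)&\ge\|S\|^2-C\beta^2,\label{mono}\\
\|Z(t)\|&\le e^{-c(t-T_0)}\|Z(T_0)\|+C\int_{T_0}^te^{-c(t-s)}\big(\|S\|+\beta\big)ds.\label{Zest}
\end{align}
\end{lemma}

\begin{proof}
The tensor $y$ solves an equation of the form \eqref{lin} with the additional compactly supported source $\chi h=\chi y+\chi b$. The $L^2$- and $H^m$-energy estimates for this linear equation give \eqref{y0} and \eqref{ym}. The bounds on $f$ hold because
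\[
f-\chi b=\F(b+y)-\F(b)-\F(y)
\]
is bilinear in the $2$-jets of $b$ and $y$, with coefficients depending smoothly on these jets.

The orthogonality in the proof of Lemma \ref{ZS} gives
\[
\frac d{dt}\mu(y)=\int\big(2|S|^2-\langle S,f\rangle\big)e^{-u}dV,
\]
with norms and volume taken with respect to $\bg+y$. This implies \eqref{mono}.

Finally, $\partial_tZ=D\F(y)(Z+f)$, and $D\F(y)+L$ has coefficients of size $O(\eta)$ in $C^1$. Let $\Pi$ be the spectral projection of $L$ for $(-\infty,0]$. Then $(LZ,Z)\ge c\|Z\|_{H^1}^2-C\|\Pi Z\|^2$. By Lemmas \ref{spec}(c) and \ref{ZS},
\[
\|\Pi Z\|^2=(Z,\Pi Z)\le\big(2\|S\|+C\eta\|Z\|\big)\|Z\|.
\]
Hence $\frac12\frac d{dt}\|Z\|^2\le-c\|Z\|^2+C\|Z\|(\|S\|+\beta)$, and \eqref{Zest} follows.
\end{proof}

Suppose that $h$ is an admissible solution of \eqref{DT} on $[0,T]$ with $\|h\|_\infty\le\eta$. Its \textbf{standard splitting} on $[1,T]$ is defined by $b(1)=h(1)$. By Lemma \ref{short} and Proposition \ref{global}, it is an $\eta$-splitting, $b$ exists for all time, and $\|b(t)\|_{C^m}\le C_m\|h_0\|_\infty$.

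For $\delta>0$, compare $h_0$ with $(1-\delta/|h_0|)_+h_0$. The latter is within $\delta$ of $h_0$ and vanishes where $|h_0|\le\delta$. Lemma \ref{short} and Proposition \ref{global}(a),(c) then give
\begin{equation}\label{bdecay}
\|b(t)\|_{C^m}\le C_m\Big(\delta+e^{-ct}\|h_0\|_\infty\Vol\{|h_0|>\delta\}^{1/2}\Big),\qquad t\ge4.
\end{equation}

\begin{lemma}\label{unstable}
If the local positive mass property fails, there are $\eta>0$ and admissible $h_0\in C_c^\infty$, arbitrarily small in $H^\ell$, whose flows do not satisfy $\|h(t)\|_\infty\le\eta$ for all time.
\end{lemma}

\begin{proof}
Fix a small $\eta$. By Theorem \ref{entropy}(d) and density, there are arbitrarily $H^\ell$-small admissible $h_0\in C_c^\infty$ with $\mu(h_0)>0$. Suppose that $\|h(t)\|_\infty\le\eta$ for all $t$. Then $h(t)\in\mathcal U$, by Lemma \ref{short} for $t\le1$, and by Lemma \ref{split} with $b=0$ for $t\ge1$. Therefore $\frac d{dt}\mu\ge\|S\|^2\ge c\,\mu(h_0)^{2-2\vartheta}$ for all $t$. This is impossible, since $\mu$ is bounded.
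\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

One direction follows from Lemma \ref{unstable}, since $\mathcal H^\ell\subset L^p\cap L^\infty$.

For the other, let $\mu\le0$ on $\mathcal U$, let $\eta$ be small, and assume \eqref{slow}. Consider the standard splitting for as long as $\|h\|_\infty\le\eta$. With $c$ as in \eqref{bdecay}, take $\delta=2\eps(ct/n)^{-q}$. Then
\[
\{|h_0|>\delta\}\subset\{\dd<ct/n\}\cup\{\psi>(ct/n)^{-q}\},
\]
and this set has volume at most $C(e^{ct}+t^{pq})$. Hence $\|b(t)\|_{C^m}\le C_m\eps t^{-q}$ for $t\ge1$.

We now use the \L ojasiewicz argument for equations with a decaying forcing term, as in \cite{CJ}. Decrease $\vartheta$ so that $\vartheta<\frac12$ and $(2q-1)(1-\vartheta)\ge q$. Put $\Phi=-\mu(y)+C_2\eps^2t^{1-2q}$, with $C_2$ large. By \eqref{mono} and Theorem \ref{entropy}(c),
\[
-\Phi'\ge c\big(\|S\|+\eps t^{-q}\big)^2,\qquad\Phi^{1-\vartheta}\le C\big(\|S\|+\eps t^{-q}\big).
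\]
Consequently,
\begin{equation}\label{Phi}
-(\Phi^\vartheta)'\ge c\big(\|S\|+\eps t^{-q}\big),\qquad-\Phi'\ge c\,\Phi^{2-2\vartheta}.
\end{equation}
Since $y(1)=0$, the first inequality and \eqref{Zest} give $\int_1^t\|\partial_ty\|\le C\eps^{2\vartheta}$. By \eqref{ym}, $\|h(t)\|_\infty\le C\eps^{2\vartheta}$. For small $\eps$ this is less than $\eta/2$, so the flow is global and stays in the $\eta$-ball.

The second inequality in \eqref{Phi} shows that $\Phi$ decays polynomially. By the first inequality and \eqref{Zest}, so does $\int_t^\infty\|\partial_ty\|$. Interpolating with \eqref{ym}, we see that $y$ converges polynomially in every $H^m$. Thus $h=b+y$ converges polynomially in every $C^m$. The limit is a zero of $\F$ in $\mathcal U$, so it is static by Lemma \ref{ZS}.\qed

\subsection{Proof of Theorem \ref{thmA}}

\emph{(ii) implies (i).} Lemma \ref{unstable} gives the local positive mass property. A zero of $\F$ in $\mathcal U$ is a stationary solution that tends to zero at infinity. If it is sufficiently small, it must vanish by (ii).

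\medskip
\noindent\emph{(i) implies (ii).} We may assume that $\mu\le0$ on $\mathcal U$ and that $0$ is the only zero of $\F$ in $\mathcal U$. Fix a small $\eta$. Let $h_j$ be solutions on $[0,t_j]$, where $t_j\to\infty$, with $\|h_j\|_\infty\le\eta$. We claim that their standard splittings satisfy
\begin{equation}\label{claim}
\|b_j(t_j+t)\|_\infty\to0\ \text{ for each }t\le0\quad\Longrightarrow\quad\|h_j(t_j)\|_\infty\to0.
\end{equation}

Let $y$ be any subsequential local limit of $h_j(t_j+\cdot)$. It is an ancient solution of \eqref{DT}. It is also the limit of $y_j(t_j+\cdot)$, so $\|y(t)\|_{H^m}\le C_m\eta$ by \eqref{ym}. We may thus apply Lemma \ref{split} to $y$, with $b=0$.

By \eqref{mono}, $\mu(y(t))$ is nondecreasing and $\int_{-\infty}^0\|S\|^2dt<\infty$. Theorem \ref{entropy}(c) then shows that $\mu(y(t))\to0$ as $t\to-\infty$. Since $\mu\le0$, we get $\mu\equiv0$ and $S\equiv0$. Letting $T_0\to-\infty$ in \eqref{Zest} gives $Z\equiv0$, and so $y\equiv0$.

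Therefore $\|\chi h_j(t_j+t)\|\to0$ for each $t\le0$. By \eqref{y0} and dominated convergence, $\|y_j(t_j)\|\to0$. Interpolation with \eqref{ym} gives $\|y_j(t_j)\|_\infty\to0$, which proves \eqref{claim}.

If $L^\infty$-stability failed, there would be a small $\eta$, solutions with $\|h_j(0)\|_\infty\to0$, and first times $t_j$ with $\|h_j(t_j)\|_\infty=\eta$. Lemma \ref{short} gives $t_j\to\infty$, and $b_j\to0$ uniformly. This contradicts \eqref{claim}.

If $h_0$ is small and tends to zero at infinity, then $\|b(t)\|_\infty\to0$ by \eqref{bdecay}. Applying \eqref{claim} with $h_j=h$ and an arbitrary sequence $t_j\to\infty$ shows that $\|h(t)\|_\infty\to0$.

\medskip
\noindent\emph{(iv) implies (i).} Clearly (ii) implies (iii), and (iii) implies (iv), so this is the last implication needed. Assume (iv) and that the conformal infinity is smooth. By Lemma \ref{unstable}, we may assume $\mu\le0$ on $\mathcal U$. By cutting off and passing to a local limit, the stability statement extends to smooth data with bounded derivatives.

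Suppose that $\bg$ is not isolated. We show that an arbitrarily small change of the conformal infinity pushes the flow a definite distance.

\emph{Step 1: reduction to the kernel.} Let $\mathcal K$ be the kernel of $L$ in $\mathcal H^\ell$, with the $L^2$-norm denoted by $|\cdot|$. Let $P$ be the orthogonal projection onto $\mathcal K$. By the implicit function theorem, for small $a\in\mathcal K$ there is a unique small $Y(a)\in\mathcal H^\ell$ with
\[
PY(a)=a,\qquad Z_a:=\F(Y(a))\in\mathcal K.
\]
The map $Y$ is analytic and $Y(a)=a+O(|a|^2)$. So $F(a)=-2\mu(Y(a))$ is analytic and nonnegative. Theorem \ref{entropy}(a) and Lemma \ref{ZS} give $|Z_a+\nabla F(a)|\le C|a||Z_a|$.

For $y\in\mathcal U$ and $a=Py$, we have
\[
\big\|Z-Z_a+L(y-Y(a))\big\|\le C\|y\|_{H^\ell}\|y-Y(a)\|_{H^2}.
\]
Projecting to $\mathcal K^\perp$ gives $\|y-Y(a)\|_{H^2}\le C\|Z\|$. Projecting to $\mathcal K$ then gives $|PZ-Z_a|\le C\|y\|_{H^\ell}\|Z\|$. Altogether,
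\begin{equation}\label{reduce}
|PZ+\nabla F(Py)|\le C\|y\|_{H^\ell}\|Z\|.
\end{equation}

\emph{Step 2: the initial data.} There is a sequence of nonzero zeros $y_0$ of $\F$ converging to $0$. Each satisfies $y_0=Y(Py_0)$ and $\mu(y_0)=0$. Put $s_0=|Py_0|>0$. By elliptic regularity, $\|y_0\|_{H^m}\le C_ms_0$. Along a subsequence, $Py_0/s_0$ converges to a unit vector $e\in\mathcal K$, so we may assume $(e,Py_0)\ge\frac78s_0$.

Lemma \ref{control} provides an admissible tensor $\Xi$, bounded together with all its derivatives, such that
\[
(L+\chi)\Xi=0,\qquad P(\chi\Xi)=e.
\]
Let $\nu$ be the exponent that Lemma \ref{radial} assigns to $F$. Given a small $\eta$, choose $s_0\le\eta$ and $\eps>0$ with $\eps^\nu\le s_0^{1+\nu}$, both so small that the solution of \eqref{DT} with $h(0)=y_0+\eps\Xi$ satisfies $\|h(t)\|_\infty\le\eta$ for all time. Let $b$ solve \eqref{damped} with $b(0)=\eps\Xi$. This is an $\eta$-splitting on $[0,\infty)$ with $y(0)=y_0$. The constants below do not depend on $\eta$, $s_0$ or $\eps$.

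We have $\|b\|_{C^m}\le C_m\eps$ and $\|\partial_tb(0)\|_\infty\le C\eps^2$. Applying Proposition \ref{global}(a) to time translates of $b$ gives $\|\partial_tb(t)\|_\infty\le C\eps^2$. Hence
\begin{equation}\label{bconst}
\|b(t)-\eps\Xi\|_\infty\le C\eps^2t.
\end{equation}

\emph{Step 3: motion in slow time.} Put $s=s_0+\eps t$ and $a=Py$, and let a prime denote $\frac d{ds}$. Since $\mu\le0=\mu(y_0)$ and $Z(0)=0$, estimates \eqref{mono} and \eqref{Zest} give $\int_0^t\|Z\|^2dt\le C\eps^2t$. Thus $\|y\|\le Cs$, and then $\|y\|_{H^\ell}\le Cs$ by \eqref{ym}.

Let $G=\eps^{-1}\nabla F(a)$. By Lemma \ref{split}, \eqref{reduce} and \eqref{bconst},
\[
a'=e-G+\mathcal R,\qquad|G|\le C\eps^{-1}\|Z\|,\qquad|\mathcal R|\le Cs\big(1+\eps^{-1}\|Z\|\big).
\]
With all integrals taken over $[s_0,s]$ and $s\le1$, it follows that
\begin{equation}\label{slowbounds}
|a|\le Cs,\qquad\int\big(|G|^2+|a'|^2\big)\le Cs,\qquad\int|\mathcal R|^2\le Cs^3.
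\end{equation}
Lemma \ref{radial} and the choice of $\eps$ give $|(G,a)|\le Cs^{1+\nu}(|G|+|G|^{1+\nu})$. Integrating $(a,a')$, we obtain
\begin{equation}\label{Idef}
\tfrac12|a(s)|^2=I(s)+O(s^{2+\nu}),\qquad I(s):=\tfrac12s_0^2+\int(e,a).
\end{equation}

On the other hand,
\[
\big((e,a)-\eps^{-1}F(a)\big)'=(e-G,a')=|a'|^2-(\mathcal R,a').
\]
We have $F\ge0=F(a(s_0))$. The Cauchy--Schwarz inequality gives $|a(s)|^2\le s\big(s_0+\int|a'|^2\big)$. Using \eqref{slowbounds} and \eqref{Idef}, we conclude that
\[
I'=(e,a)\ge\frac78s_0+\int|a'|^2-Cs^2\ge\frac{2I}s-\frac{s_0}8-Cs^{1+\nu}.
\]
So $(I/s^2)'\ge-s_0/(8s^2)-Cs^{\nu-1}$. Integrating from $s_0$ yields $I/s^2\ge\frac38-Cs^\nu$.

By \eqref{Idef}, there is $s_1>0$, independent of $\eta$, $s_0$ and $\eps$, such that $|a(s_1)|\ge s_1/2$ whenever $s_0<s_1$. But $|a|\le\|y\|\le C\eta$ by \eqref{ym}. For small $\eta$ this is a contradiction.\qed

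\appendix
\section{Appendix}\label{app}

We prove the two lemmas used in the last part of the proof of Theorem \ref{thmA}. The first compares the radial derivative of an analytic function with its gradient. Estimates of this kind are central to \cite{KMP}.

\begin{lemma}\label{radial}
Let $F\ge0$ be real-analytic near $0$ in a Euclidean space, with $F(0)=0$. There is $\nu\in(0,1]$ such that, near $0$,
\[
|(\nabla F(a),a)|\le C|\nabla F(a)|\big(|a|^{1+\nu}+|\nabla F(a)|^\nu\big).
\]
\end{lemma}

\begin{proof}
We may assume $\nabla F(a)\ne0$. Let $\Sigma=\{F<|a|^2|\nabla F|\}$. For small $\nu$, \L ojasiewicz's inequality gives $F\le C|\nabla F|^{1+2\nu}$. Outside $\Sigma$ we therefore have $|a|\le C|\nabla F|^\nu$, which suffices.

On $\Sigma$, consider $\omega=|(\nabla F,a)|/(|a||\nabla F|)$. Let $a(t)$ be an analytic arc with $a(t)\in\Sigma$ for $t>0$, vanishing to order $j\ge1$ at $t=0$. Then $a=\frac tj\dot a+O(t|a|)$ and $t\frac d{dt}F(a)=O(F(a))$. Hence
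\[
|(\nabla F,a)|\le CF+Ct|a||\nabla F|\le C(|a|+t)|a||\nabla F|,
\]
and $\omega\to0$ along the arc. By the curve selection lemma, $\omega\to0$ as $a\to0$ in $\Sigma$. The function $s\mapsto\sup\{\omega(a):a\in\Sigma,\ |a|=s\}$, with $\sup\emptyset=0$, is subanalytic and tends to zero. It is therefore $O(s^\nu)$ for some $\nu>0$.
\end{proof}

The second lemma says that variations of the conformal infinity reach every direction in the kernel. This transversality, and its derivation from unique continuation, go back to Anderson's work on the moduli space of PE metrics \cite{And}. We include a proof in our setting. It uses three published results.
\begin{itemize}
\item If the conformal infinity is smooth, then $\bg=\rho^{-2}(d\rho^2+\overline g_\rho)$ in a suitable collar, with $\overline g_\rho$ polyhomogeneous \cite{CDLS}.
\item For $0<\delta<n$, the operator $L:\rho^\delta C^{2,\alpha}\to\rho^\delta C^{0,\alpha}$ is Fredholm of index zero, and its kernel is the $L^2$-kernel \cite[Theorem C and Proposition D]{Lee}.
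\item An infinitesimal Einstein deformation $v$ on this collar with $v(\partial_\rho,\cdot)=0$ and $|v|=o(\rho^n)$ vanishes near the boundary \cite[Th\'eor\`eme 2]{Biq}.
\end{itemize}

\begin{lemma}\label{control}
Let the conformal infinity be smooth. In the Einstein case, assume also that $\pi_1(\overline\MM,\partial\MM)=0$. With the notation of Section \ref{secS}, for every $e\in\mathcal K$ there is an admissible $\Xi$, bounded together with all its derivatives, such that $(L+\chi)\Xi=0$ and $P(\chi\Xi)=e$.
\end{lemma}

\begin{proof}
\emph{Step 1: in the static case, $\pi_1(\overline\MM,\partial\MM)=0$ holds automatically.} This is a form of topological censorship \cite{GSWW}. Let $M_0=\{\rho\ge\rho_0\}\subset M$, with $\rho_0$ so small that $\partial M_0$ has positive outward mean curvature. If the claim fails, minimise the $V^{-2}\wh g$-length among arcs in $M_0$ that have endpoints on $\partial M_0$ and cannot be deformed into $\partial M_0$. A minimiser is a geodesic that meets $\partial M_0$ only at its endpoints, does so orthogonally, and has no interior focal points.

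Near each endpoint, push $\partial M_0$ along this geodesic with $\wh g$-normal speed $V$. By the static equations, the mean curvature $H$ and the second fundamental form $\mathrm{II}$ of these fronts satisfy $\partial_t(H/V)=-|\mathrm{II}|^2$ (compare \cite{Bre}). Initially $H<0$ in the direction of motion, so this persists. At the midpoint the two fronts touch, and by minimality they do not cross. This forces the sum of their mean curvatures to be nonnegative, a contradiction.

\emph{Step 2: boundary values.} Choose the collar to be invariant in the static case, and put $r=-\ln\rho$. Let $\psi\in\mathcal K$. Then $\psi=O(\rho^\delta)$ for every $\delta<n$, together with its covariant derivatives.

Let $X$ be a smooth vector field on $\partial\MM$, extended to the collar and cut off. For $1<\delta<n$ we have $\Lie_X\psi=O(\rho^{\delta-1})$ and $L\Lie_X\psi=[L,\Lie_X]\psi=O(\rho^\delta)$. Both weights lie in the Fredholm range, so $\Lie_X\psi=O(\rho^\delta)$. By induction, the same holds for all tangential derivatives. By \eqref{L0}, the components of $\psi$ in a radially parallel frame therefore satisfy
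\[
(-\partial_r^2-n\partial_r+A)\psi=O(\rho^{\delta+1}).
\]
The decaying homogeneous solutions are $\rho^n$ on $E_0$ and $O(\rho^{n+1})$ on $E_1$. Hence, with derivatives and with the error measured by $\bg$,
\[
\psi=\rho^{n-2}\psi_n+O(\rho^{n+1/2}),
\]
where $\psi_n$ is a smooth trace-free tensor on $\partial\MM$.

\emph{Step 3: if $\psi_n=0$, then $\psi=0$.} By Lemma \ref{spec}(c), $\psi$ is an infinitesimal Einstein deformation. Integrating the ordinary differential equations $(\Lie_X\bg)(\partial_r,\cdot)=\psi(\partial_r,\cdot)$ from infinity gives a vector field $X=O(\rho^{n+1/2})$ on the collar, with the same bound on its derivatives. By Biquard's theorem, $\psi=\Lie_X\bg$ near infinity.

Both $\bg$ and $\psi$ are real-analytic, and the equation $\Lie_X\bg=\psi$ prolongs to a closed affine first-order system for $(X,\nabla X)$. As for Killing fields \cite{Nom}, $X$ therefore continues analytically along every path. The continuation is single-valued because $\pi_1(\overline\MM,\partial\MM)=0$. Since $\psi$ is divergence-free, $\|\psi\|^2=(\psi,\Lie_X\bg)=0$.

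\emph{Step 4: conclusion.} Let $0\ne\psi\in\mathcal K$. Take an admissible $\Xi_0$ that equals $\rho^{-2}\psi_n$ near infinity. By \eqref{L0}, $L\Xi_0=O(\rho)$. The operator $L+\chi$ has index zero on $\rho^{1/2}C^{2,\alpha}$. It is injective there by Lemma \ref{liouville}, since it is coercive on all tensors. So there is a unique $\Xi_1\in\rho^{1/2}C^{2,\alpha}$ such that $\Xi=\Xi_0-\Xi_1$ solves $(L+\chi)\Xi=0$. This $\Xi$ is admissible by uniqueness, and its derivatives are bounded by elliptic regularity. Green's formula gives
\[
(\chi\Xi,\psi)=-(L\Xi,\psi)=n\int_{\partial\MM}|\psi_n|^2\ne0.
\]
Thus no nonzero element of $\mathcal K$ is orthogonal to the linear space formed by all the tensors $P(\chi\Xi)$. That space is therefore $\mathcal K$.
\end{proof}

\end{document}
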